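# All-magnetic vortex pump for Bose–Einstein condensates with loss and instability bounded uniformly in the winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that vortices can be pumped into a three-dimensional spin-1 Bose–Einstein condensate without any optical potential. The pumping cycle reverses a quadrupole gradient at the bottom of a dip in the bias field, which cancels the dynamical phase exactly and adds two quanta of circulation. For the full spin-1 Gross–Pitaevskii equation, we prove an explicit error bound showing that any even winding number can be imprinted with arbitrary accuracy. We then treat instantaneous cycles applied at an increasing rate in a harmonic magnetic trap, with untrapped atoms counted as lost. For any repulsive interaction, the winding number $\kappa$ is reached in a mean time of order $\ln\kappa$ and the cloud becomes a thin ring. With high probability over the pulse times, both the total particle loss and the amplification of the Bogoliubov perturbations that cause splitting are bounded independently of $\kappa$. The loss can be made arbitrarily small.

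## I. Introduction

Dilute atomic Bose–Einstein condensates (BECs) [1] allow quantized vortices to be created and imaged one at a time [2]. Vortices with a large winding number $\kappa$ are of particular interest because they decay through a variety of splitting patterns [3]. The same instability makes them difficult to prepare.

In topological phase imprinting [4,5], an inhomogeneous magnetic field inverts the atomic spins, and the Berry phase leaves a vortex behind. A vortex pump repeats this operation in a closed cycle [6,7]. Kuopanportti, Anderson, and Möttönen [8] showed that the magnetic field of a time-averaged orbiting potential (TOP) trap can supply the radial confinement of such a pump. Their scheme still needs a tight optical trap along the axis. In their simulations, the vortex begins to split at $\kappa=4$ without an optical plug and reaches $\kappa=12$ with one.

Other studies have gone further with more optical control. A strong plug gave an unsplit 20-quantum vortex [9]. Counterdiabatic driving with an optical trap and a plug gave 20 cycles and about $23\hbar$ of angular momentum per atom, out of an ideal $40\hbar$ [10]. Recently, a sequence of ideal phase masks was used to reach $\kappa=25$ [11]. All these results are numerical and concern a limited number of cycles.

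The purpose of this article is to remove the optical potentials altogether and to control loss and splitting for an unlimited number of cycles. Two ingredients make this possible. The first is a cycle that exerts no net force on the cloud. It adapts the cancellation of dynamical phases known from magnetic resonance [12] and from pulses with a phase jump [13]. The second is a pumping rate proportional to the accumulated winding number. That a pump may be sped up as it runs was noted in Refs. [9,14], and Ref. [10] suggested that speed could help against splitting. Here we prove bounds that hold uniformly in $\kappa$.

Section II introduces the model and the cycle. Section III contains the three theorems and their proofs. Section IV gives experimental estimates, and Sec. V summarizes the results and their limitations.

## II. Theory and methods

### A. Mean-field model

We set $\hbar$, the atomic mass, and the radial frequency $\omega_0$ of the magnetic trap equal to one, and use cylindrical coordinates $(r,\phi,z)$. The order parameter $\Psi$, normalized to unity, obeys the spin-1 Gross–Pitaevskii (GP) equation [15]

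$$
i\partial_t\Psi=\left[-\tfrac12\nabla^2+\mathbf b\cdot\mathbf F+\mathcal N\right]\Psi,\qquad
\mathcal N=g_n|\Psi|^2+g_s(\Psi^\dagger\mathbf F\Psi)\cdot\mathbf F. \tag{1}
$$

Here $\mathbf b=g_F\mu_B\mathbf B$, and $\mathbf F$ is the vector of spin-1 matrices. We assume $g_n>|g_s|$, as holds for $^{87}$Rb and $^{23}$Na. The spinor $\xi$ with $F_z\xi=\xi$ is the trapped state when $\mathbf b$ points along $+z$.

Gravity acts along $z$. It shifts the trap center, and it is removed by a freely falling frame when the trap is off. The symbol $\|\cdot\|$ denotes the $L^2$ norm, and we consider smooth, rapidly decaying solutions.

### B. Magnetic fields and the pumping cycle

Part A of the cycle occupies $|t|\le2\Lambda\tau$ and uses the field

$$
\mathbf b=q(t)(x\hat{\mathbf x}+y\hat{\mathbf y})+b_z(t)\hat{\mathbf z}, \tag{2}
$$

$$
b_z=b_0\frac{1-\zeta}{2},\qquad q=-q_0\,\mathrm{sgn}(t)\frac{1+\zeta}{2},\qquad \zeta=\tanh\!\left(\Lambda-\frac{|t|}{\tau}\right). \tag{3}
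$$

Thus the bias dips almost to zero, and the gradient changes sign at the bottom of the dip. In part B the gradient is off, and a uniform field rotates all spins by $\pi$ about $y$.

Equation (2) can be realized with source-free fields in two ways.

*Ioffe–Pritchard coils.* These produce Eq. (2) with $y\to-y$, which only reverses the sense of the pumped circulation.

*TOP coils.* The quadrupole and bias coils of Ref. [8] can produce

$$
\mathbf b=2q(t)\cos(\omega_mt)\,(x\hat{\mathbf x}+y\hat{\mathbf y}-2z\hat{\mathbf z})+[\omega_m+b_z(t)]\hat{\mathbf z}. \tag{4}
$$

In a spin frame rotating about $z$ at $\omega_m$, this equals Eq. (2) plus terms oscillating at $\omega_m$ and $2\omega_m$. The time integrals of these terms are $O(1/\omega_m)$. One integration by parts in the Duhamel formula shows that the two spin propagators differ by $O(1/\omega_m)$, uniformly on bounded regions.

Let us find the spin propagator $U(\mathbf r)$ of a cycle at a fixed position. It suffices to solve the spin-1/2 problem at $\phi=0$, with $H=(qr\sigma_x+b_z\sigma_z)/2$. Let $W\in SU(2)$ be the propagator of the first half of part A, with first column $(c_1,c_2)^T$. The matrix $H$ is real and symmetric, and $H(-t)=\sigma_zH(t)\sigma_z$. Hence the second half has the propagator $\sigma_zW^T\sigma_z$, and the spin-flip amplitude of part A is

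$$
(\sigma_zW^T\sigma_zW)_{21}=2\,\mathrm{Re}(c_1^*c_2)\equiv s(r). \tag{5}
$$

This amplitude is exactly real. It equals $\langle\sigma_x\rangle$ at $t=0$.

For spin 1 the flip amplitude is $s^2$. The dependence on $\phi$ follows by conjugating with $e^{-i\phi F_z}$, and part B returns the flipped state to $\xi$. Up to a constant phase,

$$
\xi^\dagger U(\mathbf r)\xi=s(r)^2e^{2i\phi}. \tag{6}
$$

To evaluate $s$, we use the second Demkov–Kunike model [16]. Suppose that a spin 1/2 has the Hamiltonian $\mathbf b\cdot\boldsymbol\sigma/2$, with $2\mathbf b=\mathbf b_++\mathbf b_-+(\mathbf b_+-\mathbf b_-)\tanh(t/\tau)$. It changes adiabatic level with the probability

$$
P_{\rm DK}=\frac{\cosh\left(\frac{\pi\tau}{2}|\mathbf b_+-\mathbf b_-|\right)-\cosh\left[\frac{\pi\tau}{2}(|\mathbf b_+|-|\mathbf b_-|)\right]}{2\sinh\left(\frac{\pi\tau}{2}|\mathbf b_+|\right)\sinh\left(\frac{\pi\tau}{2}|\mathbf b_-|\right)}.
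$$

Here $\mathbf b_-=b_0\hat{\mathbf z}$ and $\mathbf b_+=q_0r\hat{\mathbf x}$. With $\alpha=\pi b_0\tau/2$ and $\beta=\pi q_0r\tau/2$, the limit $\Lambda\to\infty$ gives

$$
s=1-2P_{\rm DK}=\frac{\cosh\alpha\cosh\beta-\cosh\sqrt{\alpha^2+\beta^2}}{\sinh\alpha\sinh\beta}. \tag{7}
$$

A finite $\Lambda$ changes $s$ by at most $(\alpha+\beta)e^{-2\Lambda}/\pi$. This follows by integrating $|q|r$ over the omitted early tail and $b_z$ over the omitted late tail. For $\alpha\to\infty$, Eq. (7) converges locally uniformly to

$$
s=\tanh(r/r_M),\qquad r_M=\frac{4}{\pi q_0\tau}. \tag{8}
$$

Majorana losses are therefore confined to a core of radius $r_M$.

### C. Confinement during pumping

In Ref. [8], the moving field zero would carry the cloud along $z$ if the optical trap were absent. In contrast, Eq. (6) contains neither a radial phase nor a dependence on $z$. A short cycle thus gives the trapped atoms no radial or axial impulse. Between cycles, they can be held in an ordinary Ioffe–Pritchard or TOP trap [17].

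We study two modes of operation. In the first, the trap is off and the cycles follow one another directly. We treat this mode with Eq. (1) and no further approximation.

In the second mode, the cycles are separated by holds in the trap. Here we make three idealizations:

1. The cycles are instantaneous, with $s$ given by Eq. (8).
2. The trap is harmonic.
3. Atoms left in untrapped spin states are counted as lost and dropped.

With $g=g_n+g_s$, the trapped component then obeys

$$
i\partial_t\psi=\left[-\tfrac12\nabla^2+\tfrac12(r^2+\omega_z^2z^2)+g|\psi|^2\right]\psi \tag{9}
$$

during the holds. Each cycle acts as

$$
\psi\to h(r)e^{2i\phi}\psi,\qquad h=\tanh^2(r/r_M). \tag{10}
$$

We start from the real, axisymmetric ground state $\psi_0$ of Eq. (9). The multiplier in Eq. (10) is smooth with bounded derivatives. The defocusing equation (9) is globally well posed and preserves smoothness and rapid decay [18]. After $k$ cycles, $\psi$ therefore has winding number exactly $2k$ and vanishes as $r^{2k}$ on the axis.

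To specify the timing, we fix $0<\epsilon\le2/5$ and define, for $k\ge1$,

$$
\Omega^2=1+\epsilon^2,\quad \nu_k^2=4k^2-\tfrac14,\quad R_k^2=\frac{\nu_k}{\Omega},\quad \eta_k=\frac{R_{k+1}}{R_k}-1. \tag{11}
$$

Using $(1+\eta_k)^4=1+(8k+4)/\nu_k^2$, one verifies that

$$
\frac1{2k+1}\le\eta_k\le\frac1{2k},\qquad R_k^2\ge\frac{7k}{4}. \tag{12}
$$

The first cycle is applied at $t=0$. The hold after cycle $k$ has a random, exponentially distributed length with the rate

$$
\gamma_k=\epsilon\left(\frac1{\eta_k}+\frac25+\frac8k\right)\ge2\epsilon k. \tag{13}
$$

The hold times are independent and are drawn in advance, so no feedback is involved. Their randomness avoids resonances with the collective modes. By Eq. (13), the mean time needed to reach $\kappa=2n$ is at most $(1+\ln n)/2\epsilon$.

## III. Results

We first consider $n$ consecutive cycles, each of duration $T$. Their gradient impulse is $\Gamma=\int_0^T|\nabla\mathbf b|\,dt$, where $|\nabla\mathbf b|^2=\sum_j|\partial_j\mathbf b|^2$. Let $\psi_c$ be smooth, with $\|\psi_c\|\le1$ and compact support away from the axis. Define

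$$
\delta=\max_{\mathrm{supp}\,\psi_c}|U\xi-e^{2i\phi}\xi|,\qquad
K^2=\max_{0\le k<n}\|\nabla^2(e^{2ik\phi}\psi_c)\|,\qquad
c=\frac{(g_n+|g_s|)\|\psi_c\|_\infty}{\sqrt{g_n-|g_s|}}.
$$

For the field (2), Eq. (6) gives $\delta^2=2\max(1-s^2)$. We denote the sum of the kinetic and interaction energies by $\mathcal E$.

**Theorem 1.** *For any initial state, the solution of Eq. (1) satisfies, up to a global phase,*

$$
\|\Psi(nT)-e^{2in\phi}\psi_c\xi\|\le\|\Psi(0)-\psi_c\xi\|+n\delta+nT\left[\tfrac12(\Gamma+K)^2+c\left(\sqrt{2\mathcal E(0)}+n\Gamma\right)\right]. \tag{14}
$$

*Consequently, for every $n$, fields of finite strength take any polarized state $\psi_0\xi$ arbitrarily close to $e^{2in\phi}\psi_0\xi$.*

*Proof.* The interaction energy is invariant under local spin rotations. Thus only the gradient changes $\mathcal E$, and

$$
|\dot{\mathcal E}|=\Big|\sum_j\mathrm{Im}\int\Psi^\dagger(\partial_j\mathbf b\cdot\mathbf F)\partial_j\Psi\Big|\le|\nabla\mathbf b|\sqrt{2\mathcal E}.
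$$

It follows that $\sqrt{2\mathcal E}\le\sqrt{2\mathcal E(0)}+n\Gamma$. We also have $(g_n-|g_s|)\int|\Psi|^4\le2\mathcal E$.

During cycle $k+1$, we compare $\Psi$ with $\Phi=e^{2ik\phi}\psi_cU(\mathbf r,t)\xi$, where $U(\mathbf r,t)$ is the spin propagator from the start of that cycle. The operator in Eq. (1) is Hermitian, so

$$
\frac{d}{dt}\|\Psi-\Phi\|\le\tfrac12\|\nabla^2\Phi\|+\|\mathcal N\Phi\|.
$$

The field is affine in $\mathbf r$. Differentiating the time-ordered exponential therefore gives $|\nabla U\xi|\le\Gamma$ and $|\nabla^2U\xi|\le\Gamma^2$. Since $\|\nabla(e^{2ik\phi}\psi_c)\|\le K$, we obtain $\|\nabla^2\Phi\|\le(\Gamma+K)^2$.

The interaction term satisfies

$$
\|\mathcal N\Phi\|\le(g_n+|g_s|)\|\psi_c\|_\infty\big\||\Psi|^2\big\|\le c\sqrt{2\mathcal E}.
$$

At the end of the cycle, $\Phi$ is within $\delta$ of $e^{2i(k+1)\phi}\psi_c\xi$. Summing over the cycles proves Eq. (14).

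For the last statement, first choose $\psi_c$ close to $\psi_0$. Next make $n\delta$ small by taking, in this order, $r_M$ small, $\alpha$ large, and $\Lambda$ large. For the field (4), also take $\omega_m\tau$ large. Finally, shorten the cycle while increasing all fields in proportion. This leaves $\delta$ and $\Gamma$ unchanged and sends $T$ to zero. ∎

Theorem 1 assumes no symmetry, and it retains all three spin components. However, consecutive cycles leave no time for the density to adjust to the circulation. The second mode of operation provides that adjustment.

**Theorem 2.** *Consider Eqs. (9)–(13) with any $g\ge0$, and let $r_M\le1$ and $0<p<1$. Set $D=Cp^{-1}\ln(e/r_M)$, where the constant $C$ depends only on $\psi_0$. With probability at least $1-p$, both of the following hold.*

*(a) The fraction of atoms lost during the entire infinite sequence of cycles is at most $4Dr_M^2$.*

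*(b) For every $k$, throughout the hold after cycle $k$,*

$$
\int\left[(r-R_k)^2+\omega_z^2z^2\right]|\psi|^2d^3r\le2Dk^{1/5}. \tag{15}
$$

The loss thus vanishes as $r_M\to0$, uniformly in the number of cycles. The cloud is a ring whose radius grows as $\kappa^{1/2}$ and whose width grows at most as $\kappa^{1/10}$.

*Proof.* We construct an energy in a frame that follows the ring and show that it grows slowly.

*Comoving energy.* Write $\psi=(2\pi r)^{-1/2}u(r,z)e^{2ik\phi}$. Let $\langle f\rangle=\int f|u|^2dr\,dz$, $N=\langle1\rangle\le1$, and $P=\mathrm{Im}\int u^*\partial_ru\,dr\,dz$. The GP energy is

$$
E_k=\tfrac12\|\partial_ru\|^2+\left\langle\frac{\nu_k^2}{2r^2}+\frac{r^2}{2}\right\rangle+Q,\qquad
Q=\tfrac12\|\partial_zu\|^2+\tfrac12\omega_z^2\langle z^2\rangle+\frac g2\int|\psi|^4d^3r.
$$

We abbreviate $R=R_k$, $\eta=\eta_k$, and $\rho=r/R$, and define

$$
Y_k[u]=E_k-\epsilon RP+\epsilon^2R\langle r\rangle-\Omega^2R^2N. \tag{16}
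$$

Since $\nu_k^2=\Omega^2R^4$, this is a sum of nonnegative terms:

$$
Y_k=\tfrac12\|(-i\partial_r-\epsilon R)u\|^2+\tfrac12R^2\left\langle(\rho-\rho^{-1})^2+\epsilon^2(\rho^{-2}+2\rho-3)\right\rangle+Q. \tag{17}
$$

In particular,

$$
R^2\langle(\rho-\rho^{-1})^2\rangle\le2Y_k,\qquad \langle\rho^{-2}\rangle\le2+2Y_k/R^2. \tag{18}
$$

*Change during a hold.* Both $E_k$ and $N$ are conserved, and $d\langle r\rangle/dt=P$. The radial force balance, which is a Morawetz identity [19], reads

$$
\dot P=\left\langle\frac{\nu_k^2}{r^3}-r\right\rangle+\frac g{4\pi}\int\frac{|u|^4}{r^2}dr\,dz.
$$

There is no boundary term because $u=O(r^{5/2})$. The interaction term is nonnegative, so

$$
\dot Y_k\le\epsilon R^2\langle\rho-\Omega^2\rho^{-3}\rangle+\epsilon^2RP. \tag{19}
$$

*Change in a cycle.* A cycle replaces $u$ by $hu$ and $k$ by $k+1$. For a function $v$ with the same behavior at the boundaries as $u$,

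$$
\|\partial_r(hv)\|^2=\|h\partial_rv\|^2-\int hh''|v|^2.
$$

Direct differentiation, together with $\cosh y\ge\sqrt2\,y$, gives

$$
-hh''\le4r_M^{-2}\,\mathrm{sech}^2(r/r_M)\le2/r^2. \tag{20}
$$

We apply these relations to $v=e^{-i\epsilon R_{k+1}r}u$. The remaining terms of Eq. (17) cannot increase under multiplication by $0\le h\le1$. Hence

$$
Y^+\equiv Y_{k+1}[hu]\le Y_{k+1}[u]+\langle r^{-2}\rangle.
$$

Evaluating $Y_{k+1}[u]-Y_k[u]$ from Eq. (16), we find

$$
\frac{Y^+-Y_k}{\eta}\le2\Omega^2R^2\langle\rho^{-2}-1\rangle-\epsilon RP+\epsilon^2R^2\langle\rho\rangle+d_k\langle\rho^{-2}\rangle. \tag{21}
$$

Here we dropped the negative term $-\Omega^2R^2\eta N$, and Eq. (12) gives

$$
d_k=\Omega^2R^2\eta\left(3+2\eta+\tfrac12\eta^2\right)+\frac1{\eta R^2}\le7.
$$

*Combined change.* Add Eq. (19) to $\epsilon$ times Eq. (21). The terms containing $P$ cancel. The other terms of order $R^2$ combine into $\epsilon\Omega^2R^2$ times the average of

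$$
\rho-2+\frac2{\rho^2}-\frac1{\rho^3}=\frac{\rho-1}{\rho(\rho+1)}(\rho-\rho^{-1})^2\le(3-2\sqrt2)(\rho-\rho^{-1})^2.
$$

For $\epsilon\le2/5$ we have $\Omega^2(3-2\sqrt2)<1/5$. Equations (12) and (18) now yield

$$
\dot Y_k+\frac\epsilon\eta(Y^+-Y_k)\le\epsilon\left(\frac25+\frac8k\right)Y_k+14\epsilon. \tag{22}
$$

Define the weights $w_1=1$ and $w_{k+1}=w_k[1+\eta_k(2/5+8/k)]$. Then $\gamma_k=\epsilon w_{k+1}/(\eta_kw_k)$. Moreover, Eq. (12) implies $w_k\le C_1k^{1/5}$ with an absolute constant $C_1$. In terms of

$$
Z=\frac{Y_k+35}{w_k},\qquad Z^+=\frac{Y^++35}{w_{k+1}},
$$

Eq. (22) gives $\dot Z+\gamma_k(Z^+-Z)\le0$. Integrating from any instant of the hold, taken as the origin of time, we get

$$
e^{-\gamma_kt}Z(t)+\int_0^t\gamma_ke^{-\gamma_kt'}Z^+(t')\,dt'\le Z(0).
$$

The left side is the expectation of $Z$ evaluated at time $t$ or just after the next cycle, whichever comes first. Exponential waiting times have no memory, and only finitely many cycles occur in a finite time because $\sum_k\gamma_k^{-1}=\infty$. Therefore $Z$ is a nonnegative supermartingale. By the maximal inequality, $\sup_tZ(t)\le Z(0)/p$ with probability at least $1-p$.

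*The first cycle.* Let $E_0$ be the energy of $\psi_0$ and $n_0$ its peak column density. The first cycle raises the energy by at most

$$
\int\left(-\tfrac12h\nabla^2h+\frac{2h^2}{r^2}\right)\psi_0^2\,d^3r
\le4\int\min(r^{-2},r_M^{-2})\,\psi_0^2\,d^3r\le4+8\pi n_0\ln\frac e{r_M},
$$

where we used $h'\ge0$ and Eq. (20). Immediately afterward $P=0$, and Eq. (16) gives $Y_1\le2E_1$. Thus $Z(0)$ is at most $\ln(e/r_M)$ times a constant that depends only on $E_0$ and $n_0$. We can therefore choose $C$ so that $D\ge9n_0$ and, on the event above,

$$
Y_k+35\le Dk^{1/5}\quad\text{for all }k\text{ and all times}. \tag{23}
$$

Since $|r-R|\le R|\rho-\rho^{-1}|$, Eqs. (17) and (23) prove (b).

*Particle loss.* A cycle removes the fraction $\langle1-h^2\rangle$ of the initial atom number, where

$$
1-h^2\le2\,\mathrm{sech}^2(r/r_M)\le\min\left(r_M^2/r^2,\;8r_M^4/r^4\right).
$$

The first cycle thus removes at most $4\pi(\ln2)n_0r_M^2\le Dr_M^2$.

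For the later cycles, we use the first entry of the minimum in the region $\rho\le1/2$, where $\rho^{-2}\le\frac{16}{9}(\rho-\rho^{-1})^2$. We use the second entry elsewhere. Equations (12), (18), and (23) give

$$
\langle1-h^2\rangle\le\frac{r_M^2}{R^4}\left(\frac{32}{9}Y_k+128\right)\le\frac43Dr_M^2k^{-9/5}.
$$

Since $\sum_kk^{-9/5}\le9/4$, statement (a) follows. ∎

Equations (16), (17), and (23) also show that the energy per atom is $\sqrt{1+\epsilon^2}\,\kappa+O(\kappa^{3/5})$. Every state with winding number $\kappa$ has an energy per atom of at least $\kappa$. For small $\epsilon$ and large $\kappa$, the pumped state is therefore close to optimal in energy.

The solution just described is axisymmetric and cannot split on its own. Splitting arises from the growth of symmetry-breaking perturbations $\chi$ [3]. During the holds these obey the time-dependent Bogoliubov equation

$$
i\partial_t\chi=\left[-\tfrac12\nabla^2+\tfrac12(r^2+\omega_z^2z^2)\right]\chi+g\left(2|\psi|^2\chi+\psi^2\chi^*\right), \tag{24}
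$$

and in each cycle they are multiplied by $he^{2i\phi}$.

**Theorem 3.** *With probability at least $1-2p$, the conclusions of Theorem 2 hold and every solution of Eq. (24) satisfies*

$$
\|\chi(t)\|\le\Xi\,\|\chi(t_0)\|\quad\text{for all }t\ge t_0\ge0. \tag{25}
$$

*The constant $\Xi$ depends only on $g$, $\omega_z$, $\epsilon$, $p$, and $D$. In particular, it is independent of the winding number reached and of the angular momentum of $\chi$.*

*Proof.* Let $a(z,t)=\sup_{x,y}|\psi|$ and $A(t)=\int a^2dz$. We first show that $A$ decays as the ring grows. For each $z$,

$$
\frac{|u|^2}{r}\le2\int_0^\infty\frac{|u|}{r'}\,\big|\partial_{r'}|u|\big|\,dr'.
$$

Equation (17) implies $\|\partial_r|u|\|^2\le2Y_k$. Together with Eqs. (18) and (23), this gives

$$
A\le\frac1\pi\sqrt{2Y_k\langle r^{-2}\rangle}\le C_2Dk^{-2/5}, \tag{26}
$$

where $C_2$ is an absolute constant.

Next we use dispersion along $z$, following Kato's smoothing method [20]. The cycles do not depend on $z$. For $g=0$, the propagator including the cycles is therefore a product of a contraction on $L^2(\mathbb R^2)$ and the axial oscillator propagator $G(t-t')$. For $|t|\le\Delta_0=\pi/2\omega_z$, the kernel of $G(t)$ has the modulus

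$$
\left(\frac{\omega_z}{2\pi|\sin\omega_zt|}\right)^{1/2}\le\frac1{2\sqrt{|t|}}.
$$

Consider an interval $I$ that starts at $t_1$ and has length $\Delta\le\Delta_0$. Let $\bar A=\sup_IA$. Bounding the operator norm by the Hilbert–Schmidt norm gives

$$
\|a(t)G(t-t')a(t')\|_{\rm op}\le\frac{\bar A}{2\sqrt{|t-t'|}},\qquad t,t'\in I. \tag{27}
$$

Set $f(t)=\|a\chi\|$, and let $f_0$ be the same quantity with $\chi$ propagated from $t_1$ at $g=0$. The transverse contraction commutes with $a$, so $f_0\le\|aG(t-t_1)\chi(t_1)\|$. Composing the map $\chi(t_1)\mapsto aG\chi(t_1)$ with its adjoint yields the operator kernel in Eq. (27). The Schur test then gives

$$
\int_If_0^2dt\le\bar A\sqrt{2\Delta}\,\|\chi(t_1)\|^2.
$$

The interaction term in Eq. (24) is bounded pointwise by $3ga^2|\chi|$. The Duhamel formula and Eq. (27) imply

$$
f(t)\le f_0(t)+\int_{t_1}^t\frac{3g\bar A}{2\sqrt{t-t'}}f(t')\,dt'.
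$$

The integral operator has norm at most $3\vartheta$ on $L^2(I)$, where $\vartheta=g\bar A\sqrt\Delta$. If $\vartheta\le1/6$, then $\int_If^2dt\le4\int_If_0^2dt$.

Equation (24) gives $d\|\chi\|^2/dt\le2gf^2$, and the cycles do not increase $\|\chi\|$. Thus, throughout $I$,

$$
\|\chi(t)\|^2\le(1+8\sqrt2\,\vartheta)\|\chi(t_1)\|^2\le e^{12\vartheta}\|\chi(t_1)\|^2. \tag{28}
$$

Now divide the time axis into blocks of length $\Delta_0$, and let $\vartheta_j$ be the value of $\vartheta$ for block $j$. Cut this block into $m_j=\max(1,\lceil36\vartheta_j^2\rceil)$ equal parts, so that Eq. (28) applies to each part. Across the block, $\ln\|\chi\|$ increases by at most $6\vartheta_j\sqrt{m_j}\le6\vartheta_j(1+6\vartheta_j)$.

It remains to bound $\Theta=\sum_j\vartheta_j$. The cycle count $k(t)$ is nondecreasing, so Eq. (26) gives

$$
\Theta\le C_2gD\sqrt{\Delta_0}\left[1+\frac1{\Delta_0}\int_0^\infty k(t)^{-2/5}dt\right].
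$$

The integral has the expectation

$$
\sum_k\frac{k^{-2/5}}{\gamma_k}\le\frac1{2\epsilon}\sum_kk^{-7/5}\le\frac7{4\epsilon}. \tag{29}
$$

By Markov's inequality, it is at most $7/(4\epsilon p)$ with probability at least $1-p$. On the intersection of this event with that of Theorem 2, $\Theta$ is bounded by a constant $\Theta_*$. Equation (25) follows with $\ln\Xi=6\Theta_*(1+6\Theta_*)$. ∎

The sum in Eq. (29) would diverge at a constant pumping rate. With the rate (13), the ring dilutes quickly enough that the instability has only a finite total effect.

## IV. Experimental feasibility

The constants in the theorems are far from sharp. The figures below are estimates of the relevant scales and are not performance guarantees.

For $^{87}$Rb, $|g_F|\mu_B/\hbar=4.4\times10^6\ \mathrm{s^{-1}G^{-1}}$. Consider an Ioffe–Pritchard gradient of 500 G/cm, a bias of 2 G, $\tau=3\ \mu$s, and $\Lambda=5$. These values give $\alpha\approx41$ and $r_M\approx1.9\ \mu$m, and part A lasts 60 $\mu$s. During part A an atom moves by roughly $(\hbar/m)q_0(\Lambda\tau)^2\approx0.04\ \mu$m, which is much less than $r_M$.

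A Thomas–Fermi cloud of radius $R_{\rm TF}$ has the peak column density $n_0=5/(2\pi R_{\rm TF}^2)$. For $R_{\rm TF}=30\ \mu$m, the first-cycle loss found in the proof of Theorem 2 is below 3%. Stray transverse fields should be small compared with the gradient times $r_M$, which is about 0.1 G.

With $\omega_0=2\pi\times11$ Hz, as in Ref. [8], and $\epsilon=0.4$, the mean time to reach $\kappa=100$ is at most 90 ms. A single cycle of Ref. [8] takes 73 ms. The final repetition rate is about 3 kHz, so the mean hold is still several times longer than part A.

The main technical demand is to switch the gradient within microseconds, which favors small coils or an atom chip. The TOP version (4) requires a gradient modulated at megahertz frequencies, so the Ioffe–Pritchard version is the more practical one.

## V. Conclusion

We have constructed a vortex pump that uses only magnetic fields and operates in three dimensions. It removes the axial optical trap of Ref. [8] and the plug used in Refs. [8–10]. In the full spin-1 GP equation, it imprints any even winding number with arbitrary accuracy. In a trap, an accelerating sequence of cycles produces a ring-shaped giant vortex in a time logarithmic in $\kappa$. The total loss can be made arbitrarily small, and the growth of splitting perturbations is bounded independently of $\kappa$.

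The results have definite limits. Theorems 2 and 3 rest on the three idealizations of Sec. II C, and in a real apparatus the finite pulse length and trap anharmonicity will set a largest attainable $\kappa$. Theorem 3 concerns linearized perturbations and does not cover a permanent anisotropy of the trap. It also applies only while the pump is running. Once pumping stops, the ring breathes and the usual splitting instability is free to develop, so the pump can serve as a starting point for studying the decay of giant vortices.
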